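\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vC}{vC}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The kernel of the Chern-Connes character\\ can have uncountable rank}
\author{Claude}
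\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Puschnigg found one element of infinite order in the kernel of the bivariant Chern-Connes character on $KK(C^*_r\Gamma,C^*_r\Gamma)$, for $\Gamma$ an infinite word-hyperbolic group with Property (T). We show that this kernel has infinite rank if $\Gamma$ is residually finite, and that it has rank $2^{\aleph_0}$ for some $\Gamma$. The Kasparov representation ring of any finitely presented group is a direct summand of the kernel for a suitable hyperbolic group. Rational injectivity fails for every Kazhdan group with an unbounded action on a hyperbolic graph of bounded degree. It also fails in $K$-homology, for an algebra with vanishing $K$-theory. The main new tool is an index which extends Skandalis' theorem on $KK$-equivalence with nuclear algebras to all countable groups containing an infinite Kazhdan subgroup.

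\medskip
\noindent{\bf Keywords:} Chern-Connes character, Kasparov theory, local cyclic cohomology, Property (T), hyperbolic graphs, Rips construction.

\medskip
\noindent{\bf AMS Classification:} 19K35, 46L80, 19D55, 22D25, 20F67.

\section{Introduction}

Up to torsion, the topological $K$-theory of a compact space can be read off from its cohomology by means of the Chern character. Connes \cite{Co} carried this character over to noncommutative algebras and to Fredholm modules, with cyclic (co)homology as target. Its extension to Kasparov theory is Puschnigg's multiplicative transformation
\begin{equation}
ch_{biv}:\ KK(-,-)\longrightarrow HC_{loc}(-,-)
\end{equation}
with values in bivariant local cyclic cohomology \cite{Pu1}, \cite{Pu2}.

For algebras in the bootstrap class with finitely generated $K$-theory, the kernel of $ch_{biv}$ is still a torsion group. Finite generation is needed because of the Ext-term in the universal coefficient theorem (UCT): the odd $K$-homology of the CAR algebra is not a torsion group, while its odd local cyclic cohomology vanishes. One would like to know how much can be lost for other reasons.

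For a countable group $\Gamma$ put
\begin{equation}
\cN(\Gamma)=\ker\big(ch_{biv}:KK(C^*_r\Gamma,C^*_r\Gamma)\to HC_{loc}(C^*_r\Gamma,C^*_r\Gamma)\big).
\end{equation}
Puschnigg \cite{Pu3} proved that $\cN(\Gamma)$ has rank at least one if $\Gamma$ is infinite, word-hyperbolic and has Property (T). (The rank of an abelian group $L$ is $\dim_\Q L\otimes\Q$.) His element is $1-j_r(\gamma)$, where $j_r(\gamma)$ is the descent of Kasparov's $\gamma$-element. It has infinite order by an argument of Skandalis \cite{Sk1}, which rests on the Akemann-Ostrand property. Its character vanishes by Lafforgue's work \cite{La2}, combined with the rapid decay property of $\Gamma$ and the approximation property of $C^*_r\Gamma$.

For hyperbolic $\Gamma$ the $K$-theory of $C^*_r\Gamma$ is finitely generated and the target in (1.2) is finite dimensional (see \cite[6.7]{Pu3}). Our first result says that the kernel can nevertheless be as large as the cardinality of a $KK$-group permits.

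\begin{theorem}\label{A}
\begin{itemize}
\item[a)] There is a torsion-free word-hyperbolic group $\Gamma$ with Property (T) such that $\cN(\Gamma)$ has rank $2^{\aleph_0}$.
\item[b)] For every finitely presented group $Q$ there is a torsion-free word-hyperbolic group $\Gamma$ such that $KK_Q(\C,\C)$ is a direct summand of $\cN(\Gamma)$. If $Q$ has Property (T), then so has $\Gamma$.
\item[c)] If a residually finite word-hyperbolic group $\Gamma$ contains an infinite subgroup with Property (T), then $\cN(\Gamma)$ has infinite rank.
\end{itemize}
\end{theorem}

Part c) applies to all cocompact lattices in $Sp(n,1)$, $n\geq2$. The theorem is derived from a statement in which the group need not be hyperbolic. For a subgroup $\Lambda\subset\Gamma$, the {\bf virtual centralizer} $\vC(\Lambda)$ consists of the elements of $\Gamma$ with finitely many $\Lambda$-conjugates.

\begin{theorem}\label{B}
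Let a countable group $\Gamma$ act on a connected hyperbolic graph of bounded degree, and let $\Lambda\subset\Gamma$ be a subgroup with Property (T) and unbounded orbits.
\begin{itemize}
\item[a)] The character $ch_{biv}$ is not rationally injective on $KK(C^*_r\Gamma,C^*_r\Gamma)$.
\item[b)] If $\Gamma$ is residually finite and $\vC(\Lambda)$ is finite, then $\cN(\Gamma)$ has infinite rank.
\item[c)] If $\Lambda$ is normal and $\vC(\Lambda)$ is trivial, then $KK_{\Gamma/\Lambda}(\C,\C)$ is a direct summand of $\cN(\Gamma)$.
\end{itemize}
\end{theorem}

The action may be neither proper nor faithful. So a) covers every Kazhdan group with an infinite hyperbolic quotient, and by Dehn filling \cite{Os} this includes the non-uniform lattices in $Sp(n,1)$, $n\geq2$. It also covers some simple groups. Take a Kac-Moody group over a large finite field whose Weyl group is a cocompact hyperbolic triangle group. Modulo its center it is a simple Kazhdan group \cite{CR}, and it acts transitively on the chambers of a locally finite hyperbolic building.

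For other algebras the loss of information occurs already in $K$-homology, the setting of Connes' original character.

\begin{theorem}\label{C}
There is a separable $C^*$-algebra $D$ with $K_*(D)=0$ and $HC_{loc}(D,-)=0$ such that $KK(D,\C)$ has rank $2^{\aleph_0}$.
\end{theorem}

Like the proof in \cite{Pu3}, the proof of Theorem \ref{B} has two halves. The first detects classes in $KK$-theory.

\begin{theorem}\label{D}
Let $\Gamma$ be a countable group containing an infinite subgroup $\Lambda$ with Property (T). There is a homomorphism
\begin{equation}
\ind_\Lambda:KK(C^*_r\Gamma,C^*_r\Gamma)\longrightarrow\R,\qquad \ind_\Lambda(1)=1,
\end{equation}
which vanishes on all classes that factor through a separable nuclear $C^*$-algebra. In particular, $C^*_r\Gamma$ is not $KK$-equivalent to a nuclear $C^*$-algebra and does not satisfy the UCT.
\end{theorem}

The last assertion is due to Skandalis \cite{Sk1} for Kazhdan groups with the Akemann-Ostrand property, such as biexact ones (see also \cite{STW}). We are not aware of an earlier proof without such a hypothesis. Theorem \ref{D} applies for instance to all lattices in simple Lie groups of higher rank. We keep Skandalis' idea of applying Property (T) to the conjugation representation, but use it to cut down an arbitrary Kasparov bimodule to its central vectors, in the spirit of Connes and Jones \cite{CJ}. A trace estimate shows that the result is Fredholm. If $\Lambda$ is normal, then $\Gamma/\Lambda$ acts on the central vectors, and the Rips construction with Kazhdan kernel \cite{OW}, \cite{BO} leads to Theorem \ref{A}.

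The second half produces classes in the kernel. Lafforgue's homotopy remains the essential input.

\begin{theorem}\label{E}
Let a countable group $\Gamma$ act on a connected hyperbolic graph $\cG$ of bounded degree, and let $\gamma_\cG\in KK_\Gamma(\C,\C)$ be the Kasparov-Skandalis element of the action. Then
\begin{equation}
ch_{biv}(j_r(\gamma_\cG))=1\in HC_{loc}(C^*_r\Gamma,C^*_r\Gamma).
\end{equation}
\end{theorem}

For Cayley graphs this is \cite[1.3]{Pu3}. Our proof needs neither rapid decay nor an approximation property of $C^*_r\Gamma$.

We do not decide whether $\cN(SL_3(\Z))$ has positive rank, nor whether the character on ordinary $K$-theory is always rationally injective.

\section{The Chern-Connes character}

We collect the formal properties that will be used, all from \cite{Pu1}, \cite{Pu2}. Products are written as compositions, and $\otimes$ is the minimal tensor product of $C^*$-algebras.

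The groups $HC_{loc}(A,B)$ are the morphisms of an additive category whose objects are the Banach algebras. A bounded homomorphism $f$ defines a morphism $f_*$ in a functorial way. An extension with a bounded linear section gives six-term exact sequences in both variables. On separable $C^*$-algebras, $ch_{biv}$ is an additive functor with $ch_{biv}([f])=f_*$ for every $*$-homomorphism $f$. In particular, for a separable $C^*$-algebra $A$,
\begin{equation}\label{ev}
ev_{t*}\in HC_{loc}(C([0,1],A),A)\quad\text{is independent of }t.
\end{equation}

Two $*$-representations of $A$ on a countably generated Hilbert $B$-module $E$ which agree modulo $\cK(E)$ form a {\bf Cuntz pair}. Such a pair defines a class in $KK(A,B)$, and all classes arise in this way \cite[17.6]{Bl}.

We write $u_g$ for the canonical unitaries of $C^*_r\Gamma$. Descent \cite{Ka} is the unital ring homomorphism $j_r:KK_\Gamma(\C,\C)\to KK(C^*_r\Gamma,C^*_r\Gamma)$ given by
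\begin{equation}\label{descent}
j_r(H,\pi,F)=\big(C^*_r\Gamma\otimes H,\ u_g\mapsto u_g\otimes\pi(g),\ 1\otimes F\big).
\end{equation}

\section{Fredholm representations and hyperbolic graphs\\ (after V.~Lafforgue and N.~Higson)}

In sections 3, 4 and 6, $\Gamma$ is a countable group acting on a connected hyperbolic graph $\cG$ of bounded degree, and $A=C^*_r\Gamma$. Fix a vertex $o$ and put $\ell(g)=d(o,go)$.

\begin{definition}
Let $B$ be $\C$ or $C[0,1]$ and let $s>0$. An {\bf $s$-cycle} over $B$ is a triple $(E,\pi,F)$. Here $E$ is a countably generated graded Hilbert $B$-module, $\pi$ is a representation of $\Gamma$ by even invertible elements of $\cL(E)$ with $\|\pi(g)\|=O(e^{s\ell(g)})$, and $F\in\cL(E)$ is an odd operator such that $F^2-1$ and all $[F,\pi(g)]$ lie in $\cK(E)$.
\end{definition}

Homotopy of $s$-cycles over $\C$ is the equivalence relation generated by isomorphism and by evaluating $s$-cycles over $C[0,1]$ at the two endpoints.

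The locally compact group $\mathrm{Aut}(\cG)$ acts properly on $\cG$. Let $\gamma_\cG\in KK_\Gamma(\C,\C)$ be the pull-back of its $\gamma$-element, constructed by Kasparov and Skandalis \cite{KS2}. It is an idempotent, and it is represented on the space $H_\gamma$ of $\ell^2$-chains of a Rips complex of $\cG$. Consequently
\begin{equation}\label{mixing}
\text{the matrix coefficients of $H_\gamma$ tend to $0$ as $\ell(g)\to\infty$.}
\end{equation}

\begin{theorem}[Lafforgue, {\cite[Th\'eor\`eme 1.3 and the remark after it]{La2}}]\label{laff}
For every $s>0$, a Kasparov cycle representing $1-\gamma_\cG$ is homotopic to zero among $s$-cycles.
\end{theorem}

For $n\geq1$ let $V_n\subset A$ be the closed span of the $u_g$ with $\ell(g)\leq n$. These spaces may be infinite dimensional. One has $V_mV_n\subset V_{m+n}$.

\begin{lemma}\label{mult}
There are uniformly bounded linear maps $m_k:A\to A$ which converge pointwise to the identity, each with range in some $V_n$.
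\end{lemma}

\begin{proof}
By Ozawa \cite[Theorem 1]{Oz} there are finitely supported functions $f_k$ on $\N$, converging pointwise to $1$, such that the kernels $f_k(d(x,y))$ are uniformly bounded Schur multipliers on $\cG$. Their pull-backs $f_k(d(go,ho))=f_k(\ell(g^{-1}h))$ to $\Gamma$ satisfy the same bound. So $m_k(u_g)=f_k(\ell(g))u_g$ defines uniformly bounded maps on $A$.
\end{proof}

The following estimate goes back to an idea of Higson, see \cite{La1}. The partition in the proof is that of Roe \cite{Ro}.

\begin{lemma}\label{higson}
Let $\pi$ be a representation of $\Gamma$ by invertible elements of a unital $C^*$-algebra $\cL$ with $\|\pi(g)\|\leq Ce^{s\ell(g)}$. Put $\Delta_\pi(u_g)=u_g\otimes\pi(g)\in A\otimes\cL$. There is a constant $C'$ such that
\begin{equation}
\|\Delta_\pi(a)\|\leq C'e^{9sn}\|a\|\qquad\text{for all }n\geq1,\ a\in\C\Gamma\cap V_n.
\end{equation}
\end{lemma}

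\begin{proof}
For a vertex $x$ put $k(x)=\lfloor d(o,x)/n\rfloor$. Choose a geodesic from $o$ to $x$ and let $p(x)$ be its vertex at distance $\max(k(x)-1,0)\,n$ from $o$. The fibres of $p$ have diameter at most $4n$. If $d(x,y)\leq2n$ and $k(x)=k(y)=k$, then the Gromov product $(x|y)_o$ is at least $(k-1)n$. Hence $d(p(x),p(y))\leq\delta$, where $\delta$ is the thinness constant of $\cG$. On a ball of radius $n$ the function $k$ takes at most three values. So $p$ takes at most $N$ values there, where $N$ is three times the maximal cardinality of a $\delta$-ball.

Represent $\cL$ faithfully on a Hilbert space $H$, so that $T=\Delta_\pi(a)$ acts on $\ell^2(\Gamma,H)$. Partition $\Gamma$ into the nonempty fibres $Y$ of $h\mapsto p(h^{-1}o)$. Since $d((gh)^{-1}o,h^{-1}o)=\ell(g)$, every element of $\Gamma$ lies in the support of at most $N$ of the vectors $T1_Y\xi$, for any given $\xi$. By Cauchy-Schwarz, $\|T\|\leq\sqrt N\sup_Y\|T1_Y\|$.

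Fix $Y$ and $y\in Y$, and put $(W\xi)(h)=\pi(hy^{-1})\xi(h)$. Then $T=W(a\otimes1)W^{-1}$ on finitely supported vectors. We have $\ell(hy^{-1})\leq4n$ for $h\in Y$, and $\ell(hy^{-1})\leq5n$ for $h\in\mathrm{supp}(a)Y$. Therefore $\|T1_Y\|\leq C^2e^{9sn}\|a\|$.
\end{proof}

\section{Auxiliary Banach algebras and\\ characteristic homomorphisms}

\begin{definition}
Let $A^{(n)}$ be the completion of the subalgebra of $A$ generated by $V_n$ with respect to
\begin{equation}
\|a\|_{(n)}=\inf\Big\{\sum_j\prod_{k=1}^{k_j}\tfrac54\|a_{jk}\|\ :\ a=\sum_j a_{j1}\cdots a_{jk_j},\ a_{jk}\in V_n\Big\},
\end{equation}
where the sums are finite.
\end{definition}

This norm is submultiplicative and dominates the norm of $A$, and $\|a\|_{(n)}\leq\frac54\|a\|$ on $V_n$. So there is a contractive homomorphism $i_n:A^{(n)}\to A$. Products of elements $u_g$ with $\ell(g)\leq n$ span a dense subspace of $A^{(n)}$.

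\begin{prop}\label{vanish}
For every $n$,
\begin{equation}
ch_{biv}(j_r(1-\gamma_\cG))\circ i_{n*}=0\in HC_{loc}(A^{(n)},A).
\end{equation}
\end{prop}

\begin{proof}
Choose $s>0$ with $e^{9sn}\leq\frac54$. We attach a class in $HC_{loc}(A^{(n)},A\otimes B)$ to every $s$-cycle $x=(E,\pi,F)$ over $B$.

By Lemma \ref{higson}, $\Delta_\pi$ extends to a homomorphism $\bigcup_mV_m\to A\otimes\cL(E)$, and for $a_1,\dots,a_k\in V_n$
\[
\|\Delta_\pi(a_1\cdots a_k)\|\leq C'e^{9snk}\|a_1\cdots a_k\|\leq C'\prod_j\tfrac54\|a_j\|.
\]
So $\Delta_\pi$ defines a bounded homomorphism on $A^{(n)}$.

Let $P_\pm$ be the projections onto the even and odd parts of $E$, and write $F=\left(\begin{smallmatrix}0&v\\u&0\end{smallmatrix}\right)$. Call an invertible $U\in\cL(E)$ admissible if it equals $\left(\begin{smallmatrix}0&-v\\u&0\end{smallmatrix}\right)$ modulo $\cK(E)$. An example is
\begin{equation}\label{U}
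U(x)=\begin{pmatrix}1&-v\\0&1\end{pmatrix}\begin{pmatrix}1&0\\u&1\end{pmatrix}\begin{pmatrix}1&-v\\0&1\end{pmatrix}.
\end{equation}
Modulo $\cK(E)$, an admissible $U$ commutes with $\pi(g)$ and satisfies $P_-U=UP_+$. The bounded homomorphisms
\begin{equation}
\alpha_0(a)=(1\otimes P_+)\Delta_\pi(a),\qquad
\alpha_1(a)=(1\otimes U^{-1}P_-)\Delta_\pi(a)(1\otimes U)
\end{equation}
therefore agree modulo $A\otimes\cK(E)$.

The pairs of elements of $A\otimes\cL(E)$ which agree modulo $A\otimes\cK(E)$ form a $C^*$-algebra. Let $\mathcal D$ be a separable $C^*$-subalgebra containing the range of the {\bf characteristic homomorphism} $\alpha=(\alpha_0,\alpha_1)$. The two coordinate projections form a Cuntz pair, with class $\kappa\in KK(\mathcal D,A\otimes B)$. Put
\begin{equation}
\chi(x,U)=ch_{biv}(\kappa)\circ\alpha_*\in HC_{loc}(A^{(n)},A\otimes B).
\end{equation}
This class does not change when $\mathcal D$ is enlarged, so it is independent of $\mathcal D$.

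If $B=C[0,1]$, evaluation at $t$ maps $\mathcal D$ onto an algebra of the same kind for $(x_t,U_t)$, compatibly with $\alpha$ and $\kappa$. Hence $\chi(x_t,U_t)=ev_{t*}\circ\chi(x,U)$, which is independent of $t$ by \eqref{ev}. Since \eqref{U} commutes with evaluation, $\chi(x,U(x))$ is a homotopy invariant of $s$-cycles over $\C$.

Now let $x=(H,\pi,F)$ be a Kasparov cycle, with $\pi$ unitary and $F=F^*$, and let $U$ be admissible. Then $|U|-1$ is compact, so $U|U|^{-t}$, $t\in[0,1]$, is a norm continuous path of admissible operators. To compute $\chi(x,U)$ we may thus assume that $U$ is unitary. By Fell's absorption principle $\alpha=\beta\circ i_n$ for a $*$-homomorphism $\beta$ defined on $A$ by the same formulas, and we take $\mathcal D=\beta(A)$.

The class $\kappa\circ[\beta]$ is given by the two representations $u_g\mapsto u_g\otimes P_\pm\pi(g)$ on $A\otimes H$ and the operator $1\otimes U$ between them. Compress to the essential submodules. Since $P_-UP_+$ is a compact perturbation of $u$, we obtain the class \eqref{descent}. Therefore
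\[
\chi(x,U)=ch_{biv}(j_r[x])\circ i_{n*}.
\]
The proposition now follows from Theorem \ref{laff}.
\end{proof}

\section{Local cyclic cohomology}

In this section $A$ and $B$ are arbitrary Banach algebras. We use the definition of $HC_{loc}$ from \cite{Pu2}, in the form given in \cite[section 5]{Pu3}.

The curvature of a linear map $\psi$ between algebras is $\omega_\psi(a,b)=\psi(ab)-\psi(a)\psi(b)$. Let $K$ be a compact subset of the open unit ball of $A$. The algebra $\C[K]$ generated by $K$ has a largest submultiplicative seminorm $\|\cdot\|_K$ which is at most $1$ on $K$. Its completion is $A_K$.

Let $\varrho:B\to TB$ be the inclusion into the non-unital tensor algebra. For $R>1$, the algebra $T_RB$ is the completion of $TB$ for the largest submultiplicative seminorm with $\|\varrho\|\leq2$ and $\|\omega_\varrho\|\leq1/R$. The Cuntz-Quillen complexes $X(T_RA_K)$ form an inductive system $X(\cT A)$ as $K$ and $R$ increase. We write
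\begin{equation}
c_{K,R}:X(T_RA_K)\longrightarrow X(\cT A)
\end{equation}
for the canonical morphisms.

An ind-complex is weakly contractible if all chain maps into it from constant ind-complexes are nullhomotopic. The derived ind-category is the quotient of the homotopy category of ind-complexes by the weakly contractible ones. By definition, $HC_{loc}(A,B)$ is the group of morphisms from $X(\cT A)$ to $X(\cT B)$ in this category.

The first lemma is a form of the argument with idempotents in \cite[section 6]{Pu3}.

\begin{lemma}\label{idem}
If $e\in HC_{loc}(A,A)$ is idempotent and $e\circ c_{K,R}=0$ for all $K$ and $R$, then $e=0$.
\end{lemma}

\begin{proof}
A constant ind-complex $Y$ is left orthogonal to the weakly contractible ones. So morphisms out of $Y$ are the same in the homotopy category and in the derived category. In particular, every morphism $Y\to X(\cT A)$ factors through some $c_{K,R}$, and $1-e$ acts as the identity on these morphisms. By the long exact sequence, the cone of $1-e$ is weakly contractible. Thus $1-e$ is an invertible idempotent, and $e=0$.
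\end{proof}

The second lemma is a quantitative case of the functoriality of local cyclic cohomology under almost multiplicative maps, see \cite{Pu2}, \cite{Me}. Put
\[
S_K=\{a\in\C[K]:\|a\|_K<1\}.
\]
This set is closed under products and lies in the absolutely convex hull of $\bigcup_{j\geq1}K^j$. So it is a precompact subset of the unit ball of $A$.

\begin{lemma}\label{factor}
Let $f:B\to A$ be a contractive homomorphism with a bounded linear section $\psi:A\to B$. Suppose that
\begin{equation}\label{small}
\|\psi(a)\|\leq\frac32,\qquad\|\omega_\psi(a,b)\|\leq\frac1{4R}\qquad\text{for }a,b\in S_K.
\end{equation}
Then $c_{K,R}$ factors through $f_*:X(\cT B)\to X(\cT A)$.
\end{lemma}

\begin{proof}
The closure $K'$ of $\frac58\psi(S_K)\cup3R\,\omega_\psi(S_K,S_K)$ is a compact subset of the open unit ball of $B$. The map $\psi$ sends $\C[K]$ into $\C[K']$. It extends to a linear map $A_K\to B_{K'}$ of norm at most $\frac85$, whose curvature has norm at most $\frac1{3R}$.

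Put $R'=10R$. Let $N_j$ be the supremum of the norms of $\varrho(b_1)\cdots\varrho(b_j)$ in $T_{R'}B_{K'}$, for $b_i$ in the unit ball of $B_{K'}$, and put $N_0=1$. From $\varrho(b_1)\varrho(b_2)=\varrho(b_1b_2)-\omega_\varrho(b_1,b_2)$ we get $N_j\leq N_{j-1}+N_{j-2}/R'$. Hence $N_j\leq2(1+1/R')^j$. It follows that all finite products of the elements
\[
(1+1/R')^{-1}\varrho(b),\qquad \tfrac{R'}2\,\omega_\varrho(b,b')\qquad(\|b\|_{K'},\|b'\|_{K'}\leq1)
\]
have norm at most $2$. A bounded multiplicative semigroup in a Banach algebra lies in the unit ball of an equivalent submultiplicative norm \cite[\S4, Theorem 1]{BD}. For such a norm $|\cdot|$ on $T_{R'}B_{K'}$, and for $a,b$ in the unit ball of $A_K$, we have $|\varrho\psi(a)|\leq\frac{11}{10}\cdot\frac85<2$ and
\[
|\omega_{\varrho\psi}(a,b)|\leq|\varrho(\omega_\psi(a,b))|+|\omega_\varrho(\psi a,\psi b)|
\leq\frac{11}{30R}+\frac1{5R}\Big(\frac85\Big)^2<\frac1R.
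\]
By the definition of $T_RA_K$, the homomorphism $T\psi$ extends to a bounded homomorphism $T_RA_K\to T_{R'}B_{K'}$.

Put $K''=K\cup f(K')$. The composition of $T\psi$ with $Tf:T_{R'}B_{K'}\to T_{R'}A_{K''}$ is the structure map of the inductive system, because $f\psi$ is the identity on $\C[K]$. Now apply the functor $X$.
\end{proof}

\section{The character of the Kasparov-Skandalis element}

\begin{proof}[Proof of Theorem \ref{E}]
Again $A=C^*_r\Gamma$. The class $e=ch_{biv}(j_r(1-\gamma_\cG))$ is idempotent. By Lemma \ref{idem} it suffices to show that $e\circ c_{K,R}=0$ for given $K$ and $R$.

Put $\eta=1/(20R)$. The maps of Lemma \ref{mult} converge uniformly on the precompact set $S_K$. Choose one of them, $m$, with $\|m(a)-a\|\leq\eta$ on $S_K$. Choose $l$ with $m(A)\subset V_l$, and put $n=2l$. For $m_t=(1-t)\,id+tm$ and $a,b\in S_K$ we have
\[
\|m_t(a)\|\leq1+\eta,\qquad\|\omega_{m_t}(a,b)\|\leq3\eta+\eta^2\leq4\eta.
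\]
Both $m(a)$ and $\omega_m(a,b)$ lie in $V_n$. So their norms in $A^{(n)}$ are at most $\frac54(1+\eta)$ and $5\eta$, respectively.

Consider the mapping cylinder
\begin{equation}
B=\{(h,b)\in C([0,1],A)\oplus A^{(n)}:\ h(1)=i_n(b)\}
\end{equation}
with the maximum norm, and the contractive homomorphisms $f_t(h,b)=h(t)$. The bounded linear map $\psi(a)=(t\mapsto m_t(a),\,m(a))$ is a section of $f_0$ and satisfies \eqref{small}. By Lemma \ref{factor}, $c_{K,R}$ factors through $f_{0*}$. By \eqref{ev} we have $f_{0*}=f_{1*}$, and $f_1$ factors through $i_n$. Proposition \ref{vanish} gives $e\circ c_{K,R}=0$.
\end{proof}

\section{The index attached to a Kazhdan subgroup}

In this section $\Gamma$ is any countable group and $\Lambda\subset\Gamma$ is a subgroup with Property (T). Let $A=C^*_r\Gamma$, let $M$ be the group von Neumann algebra with its trace $\tau$, and let
\[
Z=\{z\in M:\ u_hz=zu_h\ \text{ for all }h\in\Lambda\}.
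\]
The trace preserving conditional expectation $E_Z:M\to Z$ sends $m$ into the ultraweakly closed convex hull of $\{u_hmu_h^*:h\in\Lambda\}$.

The relation defining $KK(A,A)$ is generated by unitary equivalence, operator homotopy and addition of degenerate bimodules \cite[18.5.3]{Bl}. Compression by the image of $1\in A$ respects these three operations. So we only consider Kasparov bimodules $(E,\varphi,F)$ with $\varphi$ unital.

The Hilbert space $\cH=E\otimes_AL^2M$ is a normal right $M$-module, and $\cL(E)$ acts on it by $M$-linear operators. Define unitary representations of $\Gamma$ on $\cH$ by
\begin{equation}
r(g)\xi=\xi u_g^*,\qquad c(g)=\varphi(u_g)r(g).
\end{equation}
Let $P$ be the projection onto the $c(\Lambda)$-invariant vectors.

Let $\cM$ be the commutant of the right action of $Z$ on $\cH$. It contains $\cL(E)$, $r(\Lambda)$ and $P$. It carries the canonical semifinite trace $\Tr$, whose value on a projection is the dimension of its range over $(Z,\tau)$. Let $\cJ\subset\cM$ be the norm closed ideal generated by the projections of finite trace. If $Z=\C$, then $\cJ=\cK(\cH)$.

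The elements of $\cK(E)$ are in general far from lying in $\cJ$. The next lemma takes the place of the Akemann-Ostrand property.

\begin{lemma}\label{compact}
$kP\in\cJ$ for every $k\in\cK(E)$.
\end{lemma}

\begin{proof}
As a normal $Z$-module, $P\cH$ is isomorphic to $\bigoplus_ip_iL^2Z$ for certain projections $p_i\in Z$. Let $\xi_i\in P\cH$ correspond to $p_i$. Then
\[
\langle\xi_i,\xi_jz\rangle=\delta_{ij}\tau(p_iz)\quad(z\in Z),\qquad
\Tr(PxP)=\sum_i\langle\xi_i,x\xi_i\rangle\quad(x\in\cM_+).
\]
For $h\in\Lambda$ we have $\xi_iu_h=\varphi(u_h)\xi_i$. Hence, for $m\in M$,
\[
\langle\xi_i,\xi_ju_hmu_h^*\rangle=\langle\varphi(u_h)\xi_i,\varphi(u_h)\xi_jm\rangle=\langle\xi_i,\xi_jm\rangle.
\]
The functional $m\mapsto\langle\xi_i,\xi_jm\rangle$ is normal, so
\begin{equation}
\langle\xi_i,\xi_jm\rangle=\langle\xi_i,\xi_jE_Z(m)\rangle=\delta_{ij}\tau(p_im)\qquad\text{for all }m\in M.
\end{equation}
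Thus the maps $L_i:L^2M\to\cH$, $m\mapsto\xi_im$, are $M$-linear partial isometries with mutually orthogonal ranges.

For $\eta\in E$ let $L_\eta:L^2M\to\cH$ be the map $m\mapsto\eta\otimes m$. The operator $L_\eta^*L_i$ is left multiplication by an element of $M$. Since $\tau$ is a trace, this element has the same $L^2$-norm as its adjoint. In other words, $\|L_\eta^*\xi_i\|=\|L_i^*(\eta\otimes1)\|$. Therefore
\begin{equation}
\Tr(PL_\eta L_\eta^*P)=\sum_i\|L_i^*(\eta\otimes1)\|^2\leq\|\eta\otimes1\|^2<\infty.
\end{equation}
For $k=L_\zeta L_\eta^*$ with $\zeta,\eta\in E$, it follows that $(kP)^*(kP)$ has finite trace, so $kP\in\cJ$. These operators $k$ span a dense subspace of $\cK(E)$.
\end{proof}

\begin{lemma}\label{fredholm}
The odd operator $F_P=PFP$ satisfies $F_P-F_P^*\in\cJ$ and $F_P^2-P\in\cJ$.
\end{lemma}

\begin{proof}
Let $S$ be a finite symmetric generating set of $\Lambda$ and put $\Delta=\sum_{h\in S}(1-c(h))\in\cM$. Its kernel is $P\cH$. By Property (T) it is bounded below on $(1-P)\cH$, so $G\Delta=1-P$ for some $G\in\cM$. Since $\Delta P=0$,
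\begin{equation}
(1-P)FP=G[\Delta,F]P=G\sum_{h\in S}r(h)[F,\varphi(u_h)]P.
\end{equation}
This lies in $\cJ$ by Lemma \ref{compact}. The same lemma applies to $F-F^*$ and $F^2-1$. It remains to note that $F_P^2-P=P(F^2-1)P-PF(1-P)FP$.
\end{proof}

So $F_P^+:P\cH^+\to P\cH^-$ is Fredholm relative to $(\cM,\Tr)$ in the sense of Breuer, see \cite[section 3]{CPRS}.

\begin{definition}
The {\bf $\Lambda$-index} of $(E,\varphi,F)$ is
\begin{equation}
\ind_\Lambda(E,\varphi,F)=\dim_Z\ker F_P^+-\dim_Z\ker(F_P^+)^*\in\R.
\end{equation}
\end{definition}

The index is additive and invariant under unitary equivalence. It is constant along operator homotopies, since $P$ does not depend on $F$. For a degenerate bimodule $F$ commutes with $P$, so $F_P^2=P$ and the index is zero. We obtain a homomorphism $\ind_\Lambda:KK(A,A)\to\R$.

\begin{proof}[Proof of Theorem \ref{D}]
For the unit class, $\cH=L^2M$ is purely even and $P\cH=L^2Z$. So $\ind_\Lambda(1)=1$.

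A class which factors through a separable nuclear algebra $B$ is represented on a module $E=E_1\otimes_BE_2$, where $E_1$ is an $(A,B)$-bimodule and $E_2$ is a $(B,A)$-bimodule. By nuclearity, the commuting actions of $B$ and $A^{op}$ on $\cH_2=E_2\otimes_AL^2M$ define a representation of $B\otimes A^{op}$. Then
\[
\cH\cong(E_1\otimes A^{op})\otimes_{B\otimes A^{op}}\cH_2.
\]
So the left and right actions of $A$ on $\cH$ extend to the minimal tensor product $A\otimes A^{op}\cong C^*_r(\Gamma\times\Gamma)$. Hence $c|_\Lambda$ is weakly contained in the regular representation of $\Lambda$. An infinite Kazhdan group is not amenable, so $P=0$ and the index vanishes.

Finally, an algebra satisfying the UCT is $KK$-equivalent to a commutative one \cite[23.10.5]{Bl}.
\end{proof}

For normal subgroups there is an equivariant refinement.

\begin{prop}\label{equiv}
If $\Lambda$ is normal and $\vC(\Lambda)$ is trivial, then $(E,\varphi,F)\mapsto(P\cH,c,F_P)$ defines a homomorphism
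\begin{equation}
\Ind_\Lambda:KK(A,A)\longrightarrow KK_{\Gamma/\Lambda}(\C,\C).
\end{equation}
\end{prop}

\begin{proof}
The Fourier coefficients of an element of $Z$ are square summable and constant on $\Lambda$-conjugacy classes. So $Z=\C$ and $\cJ=\cK(\cH)$. As $\Lambda$ is normal, $c(\Gamma)$ commutes with $P$ and acts on $P\cH$ through $\Gamma/\Lambda$. For $g\in\Gamma$ the operator
\[
[F_P,c(g)]=Pr(g)[F,\varphi(u_g)]P
\]
is compact by Lemma \ref{compact}. Together with Lemma \ref{fredholm}, this shows that $(P\cH,c,F_P)$ is a Kasparov cycle. The construction preserves sums, unitary equivalence, operator homotopy and degeneracy.
\end{proof}

It remains to evaluate the indices on classes obtained by descent.

\begin{lemma}\label{compute}
Let $y\in KK_\Gamma(\C,\C)$ be represented by $(H,\pi,F)$.
\begin{itemize}
\item[a)] If no nonzero vector of $H$ has a finite $\Lambda$-orbit, then $P=0$ for the bimodule \eqref{descent}. So both indices vanish on $j_r(y)$.
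\item[b)] If $\Lambda$ centralizes $\vC(\Lambda)$ and $y$ is a finite dimensional unitary representation $H$, then $\ind_\Lambda(j_r(y))=\dim H^\Lambda$.
\item[c)] In the situation of Proposition \ref{equiv}, if $y$ is the pull-back of $z\in KK_{\Gamma/\Lambda}(\C,\C)$, then $\Ind_\Lambda(j_r(y))=z$.
\end{itemize}
\end{lemma}

\begin{proof}
Here $\cH=\ell^2(\Gamma,H)$ and $(c(g)\xi)(gxg^{-1})=\pi(g)\xi(x)$. Let $\xi$ be $\Lambda$-invariant. The function $\|\xi(\cdot)\|$ is constant on $\Lambda$-conjugacy classes, so $\xi$ is supported in $\vC(\Lambda)$. For $x\in\vC(\Lambda)$, the vector $\xi(x)$ is fixed by the centralizer of $x$ in $\Lambda$, which has finite index. This proves a).

If $\Lambda$ centralizes $\vC(\Lambda)$, then $P\cH=\ell^2(\vC(\Lambda))\otimes H^\Lambda=L^2Z\otimes H^\Lambda$. This gives b). In case c), choose a cycle pulled back from $\Gamma/\Lambda$. Then $P\cH=\delta_e\otimes H$, where $c$ acts as $\pi$ and $F_P$ acts as $F$.
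\end{proof}

\section{The kernel of the Chern-Connes character}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\cG$ be the graph. By Theorem \ref{E} and multiplicativity we have a homomorphism
\begin{equation}
\theta:KK_\Gamma(\C,\C)\longrightarrow\cN(\Gamma),\qquad\theta(y)=j_r(y)-j_r(\gamma_\cG\,y).
\end{equation}
The product $\gamma_\cG\,y$ is represented on a space $H_\gamma\otimes H$. By \eqref{mixing}, its matrix coefficients tend to zero as $\ell(g)\to\infty$. Since $\ell$ is unbounded on every finite index subgroup of $\Lambda$, no nonzero vector has a finite $\Lambda$-orbit. By Lemma \ref{compute} a), the classes $\theta(y)$ and $j_r(y)$ have the same indices with respect to $\Lambda$ and to all its finite index subgroups.

a) We have $\ind_\Lambda(\theta(1))=1$, so $\theta(1)$ has infinite order.

b) Passing to a finite index subgroup of $\Lambda$ does not change $\vC(\Lambda)$. So we may assume that $\Lambda$ centralizes this finite group. Choose finite index normal subgroups $\Gamma_1\supset\Gamma_2\supset\cdots$ of $\Gamma$ such that the indices $l_j$ of $\Lambda_j=\Lambda\cap\Gamma_j$ in $\Lambda$ increase strictly. Put $\sigma_k=\ell^2(\Gamma/\Gamma_k)$. Every $\Lambda_j$-orbit in $\Gamma/\Gamma_k$ has $l_{\max(j,k)}/l_j$ elements. Lemma \ref{compute} b) gives
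\begin{equation}
\ind_{\Lambda_j}(\theta(\sigma_k))=\frac{l_j\,[\Gamma:\Gamma_k]}{l_{\max(j,k)}}.
\end{equation}
Each matrix $(1/l_{\max(j,k)})_{j,k\leq m}$ is invertible: subtracting from each row the next one makes it triangular with nonzero diagonal. So the $\theta(\sigma_k)$ are linearly independent.

c) By Lemma \ref{compute} c), the composition
\[
KK_{\Gamma/\Lambda}(\C,\C)\longrightarrow KK_\Gamma(\C,\C)\overset{\theta}{\longrightarrow}\cN(\Gamma)\overset{\Ind_\Lambda}{\longrightarrow}KK_{\Gamma/\Lambda}(\C,\C)
\]
is the identity.
\end{proof}

For Theorem \ref{A} a) we need a finitely presented Kazhdan group with a large representation ring. Let $p$ be a prime. The group $SL_4(\F_p[t])$ is finitely presented \cite{RS}. It has Property (T) because it is a lattice in $SL_4(\F_p((t^{-1})))$.

\begin{prop}\label{big}
For $Q=SL_4(\F_p[t])$, the group $KK_Q(\C,\C)$ has rank at least $2^{\aleph_0}$.
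\end{prop}

\begin{proof}
The group $Q$ acts properly on a Euclidean building, so it has a $\gamma$-element \cite{KS1}. We use this in the form given by Meyer and Nest \cite[sections 8 and 9]{MN}. There are a separable $Q$-$C^*$-algebra $\mathsf P$ and classes $\mathsf d\in KK_Q(\mathsf P,\C)$, $\eta\in KK_Q(\C,\mathsf P)$ such that
\begin{itemize}
\item $\eta\circ\mathsf d=1$, and $\mathsf d$ is invertible after restriction to any finite subgroup;
\item $\mathsf P$ lies in the localizing subcategory generated by the algebras $C_0(Q/H)$ with $H$ finite.
\end{itemize}
By the first property, $KK(\mathsf P\rtimes Q,\C)=KK_Q(\mathsf P,\C)$ is a direct summand of $KK_Q(\C,\C)$. By the second, the full crossed product $\mathsf P\rtimes Q$ satisfies the UCT. So this summand maps onto $\Hom(L,\Z)$, where $L=K_0(\mathsf P\rtimes Q)$ is countable.

For $n\geq1$ let $\sigma_n$ be the representation of $Q$ on $\ell^2(SL_4(\F_p[t]/t^n))$, and let $h_n\in\Hom(L,\Z)$ be induced by $\sigma_n\circ\mathsf d$. For $k\geq0$ let $H_k\cong\Z/p$ be the subgroup generated by $1+t^kE_{12}$. Its averaging projection has a class in $K_0(C^*Q)$. Let $b_k\in L$ be the image of this class under the descent of $\eta$. Since $\mathsf d\circ\eta$ restricts to $1$ on $H_k$,
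\begin{equation}
h_n(b_k)=\dim\sigma_n^{H_k}=
\begin{cases}\dim\sigma_n,&k\geq n,\\ \frac1p\dim\sigma_n,&k<n.\end{cases}
\end{equation}
Thus $h_n(b_k-b_{k-1})\neq0$ exactly when $k=n$, and $\Hom(L,\Z)$ has infinite rank.

By a theorem of Stein \cite[19.3]{Fu}, the countable group $L$ splits as $L_0\oplus L_1$ with $L_0$ free and $\Hom(L_1,\Z)=0$. So $L_0$ has infinite rank, and $\Hom(L,\Z)\cong\Z^\N$ has rank $2^{\aleph_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\Gamma$ be word-hyperbolic and let $\Lambda$ be an infinite Kazhdan subgroup. Theorem \ref{B} applies to the action on a Cayley graph. Being non-amenable, $\Lambda$ contains two elements of infinite order with disjoint pairs of fixed points in $\partial\Gamma$. An element of $\vC(\Lambda)$ commutes with a positive power of each, so it fixes these four points. The action of $\Gamma$ on distinct triples of boundary points is proper, hence $\vC(\Lambda)$ is finite. Part c) now follows from Theorem \ref{B} b).

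Let $Q$ be finitely presented. Apply the construction of Belegradek and Osin \cite[Corollary 1.2]{BO} to $Q$ and an infinite torsion-free hyperbolic Kazhdan group. It gives an extension
\begin{equation}
1\to\Lambda\to\Gamma\to Q\to1
\end{equation}
with $\Gamma$ torsion-free hyperbolic and $\Lambda$ an infinite Kazhdan group. The finite subgroup $\vC(\Lambda)$ is trivial, so Theorem \ref{B} c) applies. Property (T) is stable under extensions. This proves b).

Part a) follows from b) and Proposition \ref{big}, since a $KK$-group of separable algebras has at most $2^{\aleph_0}$ elements.
\end{proof}

\section{The kernel in $K$-homology}

Local cyclic cohomology satisfies excision in the presence of a bounded linear section, whereas $KK$-theory is not half exact in general \cite{Sk2}. We exploit this difference for an extension of the kind studied by Haagerup and Thorbj{\o}rnsen \cite{HT}. The use of spectral gaps in such extensions goes back to S.~Wassermann \cite{Wa}.

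Let $F_2$ be the free group and let $S$ consist of its two generators and their inverses. The Laplacian of a unitary representation $\sigma$ is $\sum_{g\in S}(1-\sigma(g))$. For the regular representation $\lambda$ it is at least $4-2\sqrt3>\frac12$.

\begin{lemma}\label{random}
There are representations $\pi_n:F_2\to U(d_n)$ such that
\begin{itemize}
\item[a)] $\|\pi_n(a)\|\to\|\lambda(a)\|$ for all $a\in\C F_2$;
\item[b)] the Laplacian of $\overline{\pi}_n\otimes\pi_n$ is at least $\frac12$ on the orthogonal complement of the canonical invariant vector;
\item[c)] the Laplacian of $\overline{\pi}_n\otimes\pi_m$ is at least $\frac12$ for $m\neq n$.
\end{itemize}
\end{lemma}

\begin{proof}
Send the generators to independent Haar unitaries of growing size. Then a) holds almost surely \cite{CM}, and b) holds with probability tending to one \cite{Has}. So some sequence satisfies both. By a), $C^*_rF_2$ embeds into $\prod M_{d_m}/\bigoplus M_{d_m}$. This embedding is completely isometric, so for fixed $n$
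\[
\limsup_m\Big\|\sum_{g\in S}\overline\pi_n(g)\otimes\pi_m(g)\Big\|=\Big\|\sum_{g\in S}\overline\pi_n(g)\otimes\lambda(g)\Big\|=2\sqrt3
\]
by Fell's absorption principle. After passing to a subsequence, c) holds for $m>n$. The case $m<n$ follows by complex conjugation.
\end{proof}

Put $\pi=(\pi_n)_n$ and $I=\bigoplus M_{d_n}$. Let $B\subset\prod M_{d_n}$ be the $C^*$-algebra generated by $I$ and $\pi(F_2)$. We obtain an extension
\begin{equation}\label{ext}
0\to I\to B\overset{q}{\longrightarrow}C^*_rF_2\to0.
\end{equation}
Pairing with minimal projections $e_n\in M_{d_n}$ identifies $KK(I,\C)$ with $\Z^\N$.

\begin{lemma}\label{finsupp}
The image of $KK(B,\C)\to KK(I,\C)=\Z^\N$ consists of finitely supported sequences.
\end{lemma}

\begin{proof}
By Lemma \ref{random}, the Laplacian of $\overline\pi_n\otimes\pi$ in $M_{d_n}\otimes B$ has spectrum in $\{0\}\cup[\frac12,8]$. Its kernel projection $p_n$ is a rank one projection in $M_{d_n}\otimes M_{d_n}$, so $[p_n]=[e_n]$.

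Represent a class in $KK(B,\C)$ by a Cuntz pair $(\varphi_0,\varphi_1)$. For $i=0,1$ put
\[
P_n^i=(id\otimes\varphi_i)(p_n),\qquad\Delta_n^i=\sum_{g\in S}\big(1-\overline\pi_n(g)\otimes\varphi_i(\pi(g))\big).
\]
Then $\Delta_n^iP_n^i=0$ and $\Delta_n^i\geq\frac12(1-P_n^i)$. Moreover $P_n^i\leq1\otimes\varphi_i(z_n)$, where $z_n$ is the unit of $M_{d_n}\subset B$. The operators $k_g=\varphi_0(\pi(g))-\varphi_1(\pi(g))$ are compact, and
\begin{equation}
\|(1-P_n^1)P_n^0\|\leq2\|(\Delta_n^1-\Delta_n^0)P_n^0\|\leq2\sum_{g\in S}\|k_g\varphi_0(z_n)\|.
\end{equation}
The right hand side tends to zero because the projections $\varphi_0(z_n)$ are mutually orthogonal. The same holds with $0$ and $1$ exchanged. So $\|P_n^0-P_n^1\|<1$ for large $n$. The pairing of the class with $[p_n]$ is the relative index of these two projections, and it vanishes for such $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
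Let
\[
C_q=\{(b,h)\in B\oplus C_0([0,1),C^*_rF_2):\ h(0)=q(b)\}
\]
be the mapping cone of $q$. It contains $I$ as an ideal. Let
\begin{equation}
D=\{f\in C_0([0,1),C_q):\ f(0)\in I\}
\end{equation}
be the mapping cone of the inclusion $I\to C_q$. There is an extension
\begin{equation}\label{extD}
0\to C_0([0,1),I)\to D\to C_0\big((0,1)\times[0,1),C^*_rF_2\big)\to0
\end{equation}
whose ideal and quotient are contractible. Hence $K_*(D)=0$.

The algebra $C^*_rF_2$ has the metric approximation property \cite{Ha}. An extension of $C^*$-algebras whose quotient is separable and has this property admits a bounded linear section \cite{CE}. So \eqref{ext} has such a section, and applying it pointwise gives one for \eqref{extD}. By excision, $HC_{loc}(D,-)=0$.

The Puppe sequences \cite[19.4]{Bl} of the two mapping cones contain the exact pieces
\begin{gather}
KK(B,\C)\to KK(C_q,\C)\to KK^1(C^*_rF_2,\C),\\
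KK(C_q,\C)\to KK(I,\C)\to KK(D,\C).
\end{gather}
We have $KK^1(C^*_rF_2,\C)\cong\Z^2$ by \cite{Cu}. The first sequence and Lemma \ref{finsupp} therefore show that the image of $KK(C_q,\C)$ in $KK(I,\C)=\Z^\N$ is countable. By the second sequence, $KK(D,\C)$ contains the quotient of $\Z^\N$ by a countable subgroup. So it has rank $2^{\aleph_0}$.
\end{proof}

\end{document}
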